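\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,tikz,tikz-cd}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rpos}{\mathbb R_{>0}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\rt}{\overrightarrow{\tau}}
\newcommand{\lt}{\overleftarrow{\tau}}
\newcommand{\T}{\bm T}
\tikzset{bv/.style={draw,circle,fill=black,minimum size=5pt,inner sep=0pt},
         wv/.style={draw,circle,fill=white,minimum size=5pt,inner sep=0pt}}

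\title{A short proof of the Ising chamber ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmaazouz and George recover the coupling constants of a reduced planar Ising model from its boundary correlations by inverting a rescaled twist map. We give a short proof of their theorem. The fibers of the rescaled twist are torus orbits, and the chamber ansatz has an explicit monomial section. These two facts replace the strand products, extremal matchings and Y-$\Delta$ moves of the original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a graph drawn in a disk, with vertices $b_1^\partial,\dots,b_n^\partial$ placed clockwise on the boundary circle, and let $J$ be a point of $\mathcal I_G:=\Rpos^{E(G)}$. In the \emph{Ising model} $(G,J)$, a configuration $\sigma\in\{\pm1\}^{V(G)}$ has probability proportional to $\exp(\sum_{e=uv}J_e\sigma_u\sigma_v)$. The expectations of the products $\sigma_{b_i^\partial}\sigma_{b_j^\partial}$ form the \emph{boundary correlation matrix} $\Corr_G(J)$. The \emph{inverse problem} asks for $J$ when $G$ and this matrix are known. Throughout, $G$ is reduced, and we allow it to be a cactus graph (Section~\ref{sec:cactus}). Such a graph determines a matching $\pi:i\mapsto\bar i$ of $[2n]:=\{1,\dots,2n\}$.

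Galashin--Pylyavskyy~\cite{GP} solved the inverse problem by removing one edge at a time. Elmaazouz--George~\cite{EG} found a closed formula. It belongs to the line of work that begins with the chamber ansatz of Berenstein--Fomin--Zelevinsky~\cite{BFZ} and continues with the twist maps of Marsh--Scott~\cite{MaSc} and Muller--Speyer~\cite{MS}, and with the electrical twist of George~\cite{GeoE}. The formula passes through the space $\mathcal C_G$ of \emph{$C$-networks}, that is, of positive functions $C$ on $V(G)\sqcup F(G)$ up to a common factor. Following Kashaev~\cite{Kas}, define $q_G:\mathcal C_G\to\mathcal I_G$, $C\mapsto J$, by
\begin{equation}\label{eq:q}
\sinh^2(2J_e)=\frac{C_uC_v}{C_fC_g}.
\end{equation}
Here and below, $u,v$ are the endpoints of the edge $e$ and $f,g$ are the faces on its two sides.

The matching $\pi$ indexes a positroid cell $\Pi_\pi$ in the totally nonnegative Grassmannian of $n$-planes in $\mathbb R^{2n}$. Two subsets of this cell are involved. The first is its orthogonal part
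\[
\mathcal O_\pi:=\mathrm{OGr}^{\ge0}_{n,2n}\cap\Pi_\pi=\{V\in\Pi_\pi:\Delta_I(V)=\Delta_{I^c}(V)\text{ for all }I\},
\]
where $I^c:=[2n]\setminus I$. Correlation matrices are sent into it by the doubling map $\phi_n$ of~\cite{GP}. The second is the \emph{locally Lagrangian positroid cell} $\Lambda_\pi$ of~\cite{EG}, on which certain Pl\"ucker coordinates define a map $\bm H_G:\Lambda_\pi\to\mathcal C_G$. The torus
\[
T_\pi:=\{t\in\Rpos^{2n}:t_it_{\bar i}=1\text{ for all }i\}
\]
acts on $\Lambda_\pi$ and $\mathcal C_G$. Finally, the \emph{Ising twist} $\hat\tau$ and the \emph{inverse Ising twist} $\check\tau$ are rescalings of the right and left twists of~\cite{MS}. All of these objects are defined below. We omit the superscripts ${>0}$ used in~\cite{EG}, where $\check\tau$ is written $\hat\tau^{-1}$.

\begin{theorem}[Elmaazouz--George {\cite[Theorems 1.2 and 5.13]{EG}}]\label{thm:main}
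Let $G$ be a reduced cactus graph with matching $\pi$. Then $\hat\tau$ and $\check\tau$ are well-defined, mutually inverse bijections between $\Lambda_\pi/T_\pi$ and $\mathcal O_\pi$. The diagram
\[
\begin{tikzcd}[column sep=large,row sep=large]
\mathcal C_G/T_\pi\arrow[r,"q_G"]&\mathcal I_G\arrow[r,"\Corr_G"]&\Corr_G(\mathcal I_G)\arrow[d,"\phi_n"]\\
\Lambda_\pi/T_\pi\arrow[u,"\bm H_G"]\arrow[rr,shift left,"\hat\tau"]&&\mathcal O_\pi\arrow[ll,shift left,"\check\tau"]
\end{tikzcd}
\]
commutes, and all of its arrows are bijections. In particular, $\Corr_G^{-1}=q_G\circ\bm H_G\circ\check\tau\circ\phi_n$.
\end{theorem}

Most of the work in~\cite{EG} goes into constructing $\check\tau$. Products of weights along strands show that the rescaling it requires exists \cite[Lemmas 5.8 and 5.10]{EG}. A comparison of extremal matchings on two plabic graphs then shows that the rescaled point lies in $\Lambda_\pi$ \cite[Lemma 5.12]{EG}. In addition, since $\Lambda_\pi$ is cut out by equations coming from all graphs with matching $\pi$, the surjectivity of $\bm H_G$ is proved by transporting these equations along Y-$\Delta$ moves, using a result of Kenyon--Pemantle~\cite{KP}.

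We avoid all of these steps by studying $\hat\tau$ first. Two observations suffice.
\begin{enumerate}
\item The map $q_G$ is onto: a preimage of $J$ is a product over quadrants, one for each edge of $G$ (Lemma~\ref{lem:section}).
\item On the whole of $\Pi_\pi$, the formula for $\check\tau$ recovers the orbit $T_\pi\cdot U$ from $\hat\tau(U)$ (Lemma~\ref{lem:fibers}).
\end{enumerate}
By (1), every point of $\mathcal O_\pi$ is the Ising twist of a point satisfying the equations of the single graph $G$. By (2), these equations therefore cut out the full preimage of $\mathcal O_\pi$, which does not depend on $G$, and $\check\tau$ takes its values there.

We quote two results, both also used in~\cite{EG}: the theorem of Postnikov and Muller--Speyer on arbitrary reduced plabic graphs (Theorem~\ref{thm:MS}), and the dimer formula for boundary correlations (Theorem~\ref{thm:GP}). No statement proved in~\cite{EG} is assumed. Lemmas~\ref{lem:H} and~\ref{lem:gauge} are local computations that also occur there, and we give them in full. The parametrization of $\mathcal O_\pi$ from~\cite{GP}, which~\cite{EG} quotes, is also proved here, so no part of the recursive solution is used.

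\subsection*{Open problems}

\begin{problem}
The Y-$\Delta$ move is not needed below because $\Lambda_\pi$ turns out to be a preimage under the twist. Does a similar preimage give the electrical cells sought in \cite[Problem 1.5]{EG}?
\end{problem}

\subsection*{Organization of the paper}
Sections~\ref{sec:2} and~\ref{sec:3} fix conventions for plabic graphs and Ising models and state the two quoted theorems. Section~\ref{sec:4} treats $q_G$ and $\bm H_G$. Section~\ref{sec:5} treats $\hat\tau$ and proves Theorem~\ref{thm:main}.

\section{Background on the dimer model and the twist}\label{sec:2}

\subsection{Plabic graphs}
Let $\Gamma$ be a graph in the disk with degree-one boundary vertices $u_1^\partial,\dots,u_{2n}^\partial$, in clockwise order, each joined to an internal vertex. The internal vertices are properly colored black and white. A \emph{trip} is a path that turns maximally right at black vertices and maximally left at white ones. We assume that the trip starting at $u_i^\partial$ ends at $u_{\bar i}^\partial$, where $\pi:i\mapsto\bar i$ is a fixed-point-free involution. We also assume that $\Gamma$ is \emph{reduced}: no trip is closed or uses an edge twice, and no two trips pass through two common edges in the same order.

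The \emph{label} $\T(x)$ of a face $x$ is the $n$-element set of those $i$ for which $x$ lies to the left of the trip ending at $u_i^\partial$. Let $I_i$ be the label of the boundary face between $u_{i-1}^\partial$ and $u_i^\partial$, with indices taken modulo $2n$. The sets $I_i$ form the \emph{Grassmann necklace}. They depend only on $\pi$ and satisfy
\begin{equation}\label{eq:necklace}
i\in I_i,\qquad I_{i+1}=(I_i\setminus\{i\})\cup\{\bar i\}.
\end{equation}

\subsection{Dimer models}
A \emph{gauge transformation} of an edge weight $\wt:E(\Gamma)\to\Rpos$ chooses a positive number at each internal vertex and multiplies every edge by the numbers at its internal endpoints. Let $\mathcal X_\Gamma$ be the set of edge weights modulo gauge transformations.

A \emph{dimer cover} is a set of edges meeting each internal vertex exactly once. Its \emph{boundary} consists of those $i$ for which the edge at $u_i^\partial$ either leads to a white vertex and is used, or leads to a black vertex and is unused. Let $Z_I(\wt)$ be the sum, over dimer covers with boundary $I$, of the products of their edge weights. The $Z_I(\wt)$ are the Pl\"ucker coordinates $\Delta_I$ of a point $\Meas(\wt)$ of the Grassmannian. The cell $\Pi_\pi$ consists of the totally nonnegative points having the same nonzero Pl\"ucker coordinates as $\Meas(\wt)$. It depends only on $\pi$~\cite{Pos}.

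An element $t\in\Rpos^{2n}$ acts on $\Pi_\pi$ by multiplying $\Delta_I$ by $\prod_{i\in I}t_i$. It acts on edge weights by multiplying the edge at $u_i^\partial$ by $t_i$ if that edge leads to a white vertex, and by $t_i^{-1}$ otherwise. Directly from the definitions, $\Meas(t\cdot\wt)=t\cdot\Meas(\wt)$.

\subsection{The twist maps}
Let $\mathcal A_\Gamma$ be the set of positive functions on the faces of $\Gamma$ up to a common factor. For $U\in\Pi_\pi$, put $\bm F_\Gamma(U):=(\Delta_{\T(x)}(U))_x$. For $A\in\mathcal A_\Gamma$, let $p_\Gamma(A)$ be the following edge weight. An internal edge between faces $x$ and $y$ has weight $1/(A_xA_y)$. The edge at $u_i^\partial$ has weight $1/A_x$, where $x$ is the boundary face labeled $I_i$ if the edge leads to a white vertex, and the boundary face labeled $I_{i+1}$ otherwise.

Let $N$ be an $n\times2n$ matrix with columns $N_i$ whose row span is $U\in\Pi_\pi$. Define the matrix $\rt(N)$ by $\langle\rt(N)_i,N_j\rangle=\delta_{ij}$ for $j\in I_i$. Its row span is the \emph{right twist} $\rt(U)$. The \emph{left twist} $\lt(U)$ is obtained by replacing $I_i$ with the $i$th term of the reverse necklace, which for an involution $\pi$ is $I_{i+1}^c$.

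\begin{theorem}[Postnikov~\cite{Pos}; Muller--Speyer {\cite[Section 6, Theorem 7.1, Remark 7.2]{MS}}]\label{thm:MS}
For $\Gamma$ as above, the following hold.
\begin{enumerate}
\item The maps $\Meas:\mathcal X_\Gamma\to\Pi_\pi$ and $\bm F_\Gamma:\Pi_\pi\to\mathcal A_\Gamma$ are bijections.
\item The twists $\rt$ and $\lt$ are mutually inverse bijections of $\Pi_\pi$, and $\rt=\Meas\circ\,p_\Gamma\circ\bm F_\Gamma$.
\item We have $\rt(t\cdot U)=t^{-1}\cdot\rt(U)$ and $\Delta_{I_i}(\rt(N))=\Delta_{I_i}(N)^{-1}$.
\end{enumerate}
\end{theorem}

\section{The positive orthogonal Grassmannian and the Ising model}\label{sec:3}

\subsection{Cactus graphs}\label{sec:cactus}
A \emph{cactus graph} is a graph $G$ drawn in a disk whose boundary vertices have been glued along a noncrossing partition. Glued vertices count as one vertex and carry one spin. The \emph{medial graph} $G^\times$ is drawn in the unglued disk. It has endpoints $u_{2i-1}^\partial,u_{2i}^\partial$ on either side of $b_i^\partial$ and one four-valent vertex, or \emph{crossing}, on each edge of $G$. Going straight through every crossing decomposes $G^\times$ into \emph{strands}.

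The graph $G$ is \emph{reduced} if the strands are $n$ simple arcs, any two of which cross at most once. The matching $\pi$ pairs the two ends of each strand. The regions of $G^\times$, called \emph{chambers}, are indexed by $V(G)\sqcup F(G)$. The chambers around the crossing $e$ are $u,f,v,g$, in cyclic order.

The plabic graph $G^\square$ is obtained from $G^\times$ by replacing each crossing with a square, colored as in Figure~\ref{fig:square}. A strand without crossings is subdivided by one white and one black vertex. We call the edges of the squares \emph{sides} and all other edges \emph{legs}. The faces of $G^\square$ are the chambers and the squares.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,8.5}{
 \begin{scope}[shift={(\s,0)}]
  \draw (-.8,-.8) rectangle (.8,.8);
  \draw (-.8,.8)--(-1.7,1.7) (.8,.8)--(1.7,1.7)
        (.8,-.8)--(1.7,-1.7) (-.8,-.8)--(-1.7,-1.7);
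  \node[bv] at (-.8,.8){}; \node[bv] at (.8,-.8){};
  \node[wv] at (.8,.8){};  \node[wv] at (-.8,-.8){};
 \end{scope}}
\node at (0,0){$Si\bar i$};
\node at (-2,0){$u:Sij$};       \node at (2,0){$v:S\bar i\bar j$};
\node at (0,1.4){$f:S\bar ij$}; \node at (0,-1.4){$g:Si\bar j$};
\node at (-1.95,1.95){$i$};     \node at (1.95,1.95){$j$};
\node at (1.95,-1.95){$\bar i$};\node at (-1.95,-1.95){$\bar j$};
\node at (0,-2.6){(a)};
\begin{scope}[shift={(8.5,0)}]
 \node at (-1.2,0){$s_e$}; \node at (1.2,0){$s_e$};
 \node at (0,1.15){$c_e$}; \node at (0,-1.15){$c_e$};
 \node at (0,-2.6){(b)};
\end{scope}
\end{tikzpicture}
\caption{The square at an edge $e=uv$, with (a) the face labels and the ends of the two strands, and (b) the weights $\wt_J$. Legs have weight $1$.}
\label{fig:square}
\end{figure}

A trip that enters a square runs along two sides and leaves by the opposite leg. It has the square on its left exactly when it enters at a black corner. Each strand is therefore followed by two trips, which visit their common edges in opposite orders. Trips following different strands share at most one edge. Hence $G^\square$ is reduced, with trip permutation $\pi$.

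The label of a chamber contains one end of each strand, determined by the side of the strand on which the chamber lies. The label of a square contains both ends of the strand through its black corners and neither end of the strand through its white corners. Thus, naming the strands through $e$ as in Figure~\ref{fig:square}(a), there is a set $S$ disjoint from $\{i,\bar i,j,\bar j\}$ such that
\begin{equation}\label{eq:labels}
\T(e)=Si\bar i,\quad\T(u)=Sij,\quad\T(v)=S\bar i\bar j,\quad\T(f)=S\bar ij,\quad\T(g)=Si\bar j,
\end{equation}
where $Sij:=S\cup\{i,j\}$. In particular,
\begin{equation}\label{eq:balanced}
\text{every index occurs as often in $\T(u),\T(v)$ as it does in $\T(f),\T(g)$.}
\end{equation}

\subsection{Ising models as dimer models}
For $J\in\mathcal I_G$, put $s_e:=\operatorname{sech}(2J_e)$ and $c_e:=\tanh(2J_e)$. As $J_e$ varies, $(s_e,c_e)$ runs through the positive solutions of $s_e^2+c_e^2=1$. Let $\wt_J$ be the edge weight on $G^\square$ shown in Figure~\ref{fig:square}(b).

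For a symmetric $n\times n$ matrix $M=(m_{ij})$ with unit diagonal, $\phi_n(M)$ is the row span of the $n\times 2n$ matrix $\tilde M$ given by
\[
\tilde M_{i,2i-1}=\tilde M_{i,2i}=1,\qquad
\tilde M_{i,2j-1}=-\tilde M_{i,2j}=(-1)^{i+j+\mathbf 1(i<j)}m_{ij}\quad(i\ne j).
\]

\begin{theorem}[Galashin--Pylyavskyy {\cite[Theorem 3.9 and Section 6]{GP}}]\label{thm:GP}
For every $J\in\mathcal I_G$, we have $\phi_n(\Corr_G(J))=\Meas(\wt_J)$.
\end{theorem}

The colors in~\cite{GP} are opposite to ours. This exchanges $Z_I$ with $Z_{I^c}$, which for $\wt_J$ makes no difference by the next proposition. That proposition is also due to~\cite{GP}. Our proof is a version of George's characterization of Ising weights by color change and spider moves~\cite{GeoI}.

\begin{proposition}\label{prop:onto}
We have $\{\Meas(\wt_J):J\in\mathcal I_G\}=\mathcal O_\pi$.
\end{proposition}

\begin{proof}
Let $\wt$ be any edge weight on $G^\square$. At the square $e$, let $a,a'$ be the weights of the sides facing $u,v$, let $b,b'$ be those of the sides facing $f,g$, and put $r_e:=aa'+bb'$. Define $\wt^*$ by inverting the weight of each leg and giving each side the weight of the opposite side divided by $r_e$. We claim that
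\begin{equation}\label{eq:dual}
Z_{I^c}(\wt^*)=\kappa\,Z_I(\wt),\qquad\kappa:=\prod_{\text{legs }\ell}\wt(\ell)^{-1}\prod_er_e^{-1}.
\end{equation}
Group the dimer covers by the set $L$ of legs they use. This set meets each bivalent vertex once and determines the boundary. The complementary set of legs $L^c$ also meets each bivalent vertex once, and it gives the complementary boundary. The total weight of a group is the weight of its legs times one factor for each square:
\[
\begin{array}{c|cccc}
\text{corners not covered by }L&\text{all}&\text{none}&\text{the ends of a side }h&\text{any other set}\\\hline
\text{factor for }(\wt,L)&r_e&1&\wt(h)&0\\
\text{factor for }(\wt^*,L^c)&1&1/r_e&\wt(h)/r_e&0
\end{array}
\]
The last row is the middle row divided by $r_e$. Also $\prod_{\ell\in L^c}\wt^*(\ell)$ is $\prod_{\ell\in L}\wt(\ell)$ divided by the product of all leg weights. This proves~\eqref{eq:dual}.

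For $\wt=\wt_J$ we have $\wt^*=\wt$ and $\kappa=1$, so $\Meas(\wt_J)\in\mathcal O_\pi$. Conversely, write $V\in\mathcal O_\pi$ as $\Meas(\wt)$. Then $\Meas(\wt^*)=V$ by~\eqref{eq:dual}, so $\wt^*$ is a gauge transform of $\wt$ by Theorem~\ref{thm:MS}(1). Taking square roots of the gauge factors shows that $\sqrt{\wt\cdot\wt^*}$ is one too. This weight equals $1$ on the legs, $\sqrt{aa'/r_e}$ on the sides facing $u,v$, and $\sqrt{bb'/r_e}$ on the sides facing $f,g$. The squares of the last two numbers add up to $1$, so it is $\wt_J$ for some $J$.
\end{proof}

\section{\texorpdfstring{$C$}{C}-networks and locally Lagrangian positroid cells}\label{sec:4}

\subsection{\texorpdfstring{$C$}{C}-networks}
An element $t\in\Rpos^{2n}$ acts on $\mathcal C_G$ by multiplying $C_x$ by $\prod_{i\in\T(x)}t_i$. By~\eqref{eq:balanced}, the map $q_G$ is invariant under this action. Since $c_e/s_e=\sinh(2J_e)$, the definition~\eqref{eq:q} is equivalent to the form used in~\cite{EG}:
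\begin{equation}\label{eq:sc}
s_e=\sqrt{\frac{C_fC_g}{C_uC_v+C_fC_g}},\qquad c_e=\sqrt{\frac{C_uC_v}{C_uC_v+C_fC_g}}.
\end{equation}

For lozenge graphs, the existence of such a parametrization was shown by Melotti~\cite{Mel}. The product formula in the next proof is modeled on the monomials attached to chambers in~\cite{BFZ} and to wedges in~\cite{MS}.

\begin{lemma}\label{lem:section}
The map $q_G:\mathcal C_G\to\mathcal I_G$ is surjective.
\end{lemma}

\begin{proof}
For each edge $e$, choose an endpoint $u$ and write $\T(u)=Sij$ as in~\eqref{eq:labels}. For a chamber $x$, put $\chi_e(x):=1$ if $i,j\in\T(x)$ and $\chi_e(x):=0$ otherwise. So $\chi_e$ is the indicator function of one of the four quadrants cut out by the two strands through $e$. For any edge $e'=u'v'$ with adjacent faces $f',g'$, we claim that
\[
\chi_e(u')+\chi_e(v')-\chi_e(f')-\chi_e(g')=\delta_{ee'}.
\]
For $e'=e$ this is read off from~\eqref{eq:labels}. If $e'\ne e$, then one of the two strands through $e$ misses $e'$, because they cross only once. Say it is the strand with ends $j,\bar j$. Then $j$ lies in none of the four chamber labels around $e'$, or in all of them. In the first case all four terms vanish. In the second, $\chi_e$ just records whether $i$ is in the label, and the sum vanishes by~\eqref{eq:balanced}.

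It follows that, for any $J\in\mathcal I_G$, the $C$-network $C_x:=\prod_e\sinh(2J_e)^{2\chi_e(x)}$ satisfies~\eqref{eq:q}.
\end{proof}

\subsection{Locally Lagrangian positroid cells}

\begin{definition}
Let $\Lambda_G$ be the set of $U\in\Pi_\pi$ such that $\Delta_{Si\bar i}(U)=\Delta_{Sj\bar j}(U)$ at every square of $G^\square$, in the notation of~\eqref{eq:labels}. Put $\bm H_G(U):=(\Delta_{\T(x)}(U))_{x\in V(G)\sqcup F(G)}$. The \emph{locally Lagrangian positroid cell} of \cite[Definition 4.4]{EG} is
\[
\Lambda_\pi:=\bigcap_{G'}\Lambda_{G'},
\]
where $G'$ runs over all reduced cactus graphs with matching $\pi$.
\end{definition}

The set $\Lambda_G$ is stable under $T_\pi$, because $t_it_{\bar i}=t_jt_{\bar j}$ for $t\in T_\pi$. The map $\bm H_G$ is equivariant by definition.

\begin{lemma}\label{lem:H}
A point $U\in\Pi_\pi$ lies in $\Lambda_G$ if and only if $A:=\bm F_{G^\square}(U)$ satisfies
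\begin{equation}\label{eq:Ae}
A_e^2=A_uA_v+A_fA_g\qquad\text{for all }e\in E(G).
\end{equation}
Consequently, $\bm H_G:\Lambda_G\to\mathcal C_G$ is a bijection.
\end{lemma}

\begin{proof}
The two strands through $e$ cross exactly once, so the pairs $\{i,\bar i\}$ and $\{j,\bar j\}$ interlace. By~\eqref{eq:labels}, the three-term Pl\"ucker relation reads $A_e\,\Delta_{Sj\bar j}=A_uA_v+A_fA_g$. Since $A_e=\Delta_{Si\bar i}>0$, the first claim follows. A $C$-network extends uniquely to a positive solution of~\eqref{eq:Ae}, and $\bm F_{G^\square}$ is a bijection. This gives the second claim.
\end{proof}

\section{The Ising twist map}\label{sec:5}

\subsection{The twist and its fibers}
For $U\in\Pi_\pi$, put
\[
\rho_i(U):=\frac{\Delta_{I_{i+1}}(U)}{\Delta_{I_i}(U)},\qquad\mu(U):=\big(\rho_i(U)^{-1/2}\big)_{i\in[2n]}.
\]

\begin{definition}[{\cite[Definitions 5.3 and 5.11]{EG}}]
The \emph{Ising twist} is the map $\hat\tau:\Pi_\pi\to\Pi_\pi$ given by $\hat\tau(U):=\mu(U)\cdot\rt(U)$. Suppose that $V\in\Pi_\pi$ and that the system
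\begin{equation}\label{eq:lambda}
\lambda_i\lambda_{\bar i}=\rho_i(V),\qquad i\in[2n],
\end{equation}
has a solution $\lambda\in\Rpos^{2n}$. Its solutions then form a coset of $T_\pi$, and the \emph{inverse Ising twist} $\check\tau(V)$ is the $T_\pi$-orbit of $\lambda\cdot\lt(V)$.
\end{definition}

\begin{lemma}\label{lem:fibers}
For every $U\in\Pi_\pi$, the orbit $\check\tau(\hat\tau(U))$ is defined and equals $T_\pi\cdot U$. The nonempty fibers of $\hat\tau$ are exactly the $T_\pi$-orbits in $\Pi_\pi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:necklace} and Theorem~\ref{thm:MS}(3), for all $t\in\Rpos^{2n}$ we have
\[
\rho_i(t\cdot U)=\frac{t_{\bar i}}{t_i}\,\rho_i(U),\qquad\rho_i(\rt(U))=\rho_i(U)^{-1}.
\]
Put $\mu:=\mu(U)$ and $V:=\hat\tau(U)$. Then $\rho_i(V)=(\mu_{\bar i}/\mu_i)\,\mu_i^2=\mu_i\mu_{\bar i}$, so $\mu$ solves~\eqref{eq:lambda}. Moreover $V=\rt(\mu^{-1}\cdot U)$, so $\mu\cdot\lt(V)=U$. This proves the first claim and shows that each fiber lies in one orbit.

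Conversely, let $t\in T_\pi$. Then $t_{\bar i}/t_i=t_i^{-2}$, so $\mu(t\cdot U)=t\mu$. Hence $\hat\tau(t\cdot U)=t\mu t^{-1}\cdot\rt(U)=V$.
\end{proof}

The next lemma is the gauge computation of \cite[Proposition 5.4 and Lemma 5.5]{EG}.

\begin{lemma}\label{lem:gauge}
If $U\in\Lambda_G$ and $J=q_G(\bm H_G(U))$, then $\hat\tau(U)=\Meas(\wt_J)$.
\end{lemma}

\begin{proof}
Put $A:=\bm F_{G^\square}(U)$ and $\wt:=\mu(U)\cdot p_{G^\square}(A)$. Then $\hat\tau(U)=\Meas(\wt)$ by Theorem~\ref{thm:MS}(2). The leg at $u_i^\partial$ has weight $\mu_i/\Delta_{I_i}$ or $\mu_i^{-1}/\Delta_{I_{i+1}}$, according to the color of its internal endpoint. Both are equal to $(\Delta_{I_i}\Delta_{I_{i+1}})^{-1/2}$. So every leg has weight $(A_xA_y)^{-m/2}$, where $x,y$ are the chambers it separates and $m\in\{1,2\}$ is the number of its internal endpoints.

Each internal vertex of $G^\square$ lies on one edge of $G^\times$, which separates two chambers $x,y$. Apply the gauge transformation with factor $\sqrt{A_xA_y}$ at that vertex. Every leg now has weight $1$. The side of the square $e$ that faces $u$ has weight
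\[
\frac{\sqrt{A_uA_f}\,\sqrt{A_uA_g}}{A_uA_e}=\frac{\sqrt{A_fA_g}}{A_e},
\]
and so does the side facing $v$. In the same way, the sides facing $f$ and $g$ have weight $\sqrt{A_uA_v}/A_e$. By~\eqref{eq:Ae} and~\eqref{eq:sc}, these two numbers are $s_e$ and $c_e$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:section} and~\ref{lem:H}, $q_G\circ\bm H_G$ maps $\Lambda_G$ onto $\mathcal I_G$. Lemma~\ref{lem:gauge} and Proposition~\ref{prop:onto} then give $\hat\tau(\Lambda_G)=\mathcal O_\pi$. The set $\Lambda_G$ is a union of $T_\pi$-orbits, and hence of fibers of $\hat\tau$ by Lemma~\ref{lem:fibers}. Therefore
\begin{equation}\label{eq:preimage}
\Lambda_G=\{U\in\Pi_\pi:\hat\tau(U)\in\mathcal O_\pi\}.
\end{equation}
The right-hand side depends only on $\pi$. So all the sets $\Lambda_{G'}$ coincide, and $\Lambda_\pi=\Lambda_G$.

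Lemma~\ref{lem:H} now shows that $\bm H_G:\Lambda_\pi/T_\pi\to\mathcal C_G/T_\pi$ is a bijection. Lemma~\ref{lem:fibers} shows that $\hat\tau:\Lambda_\pi/T_\pi\to\mathcal O_\pi$ is a bijection, that $\check\tau$ is defined on all of $\mathcal O_\pi$, and that it is the inverse.

The diagram commutes by Lemma~\ref{lem:gauge} and Theorem~\ref{thm:GP}. Hence $\phi_n\circ\Corr_G\circ\,q_G$ is a bijection from $\mathcal C_G/T_\pi$ to $\mathcal O_\pi$. Since $q_G$ and $\Corr_G$ are onto their targets in the diagram, all three factors are bijections.
\end{proof}

The proof describes $\Lambda_\pi$ without reference to a graph. We also note that the rescaling in $\check\tau$ can be skipped if only $J$ is wanted.

\begin{corollary}
The cell $\Lambda_\pi$ is the full preimage of $\mathcal O_\pi$ under $\hat\tau:\Pi_\pi\to\Pi_\pi$. Moreover, if $M=\Corr_G(J)$ and $W=\lt(\phi_n(M))$, then
\[
\sinh^2(2J_e)=\frac{\Delta_{\T(u)}(W)\,\Delta_{\T(v)}(W)}{\Delta_{\T(f)}(W)\,\Delta_{\T(g)}(W)}.
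\]
\end{corollary}

\begin{proof}
The first statement is~\eqref{eq:preimage}. Theorem~\ref{thm:main} gives the formula with $\lambda\cdot W$ in place of $W$, and $\lambda$ cancels by~\eqref{eq:balanced}.
\end{proof}

\subsection{An example}

\begin{example}[$n=2$]
Let $G$ be a single edge $b_1^\partial b_2^\partial$, so that $\bar1=3$ and $\bar2=4$. Put $\alpha:=\sinh2J$ and $\beta:=\cosh2J$. The necklace is $(12,23,34,14)$, the chambers $b_1^\partial,b_2^\partial$ have labels $23,14$, and the square has label $24$. With $u=b_2^\partial$, Lemma~\ref{lem:section} assigns $\alpha^2$ to the chamber $14$ and $1$ to the other three. The corresponding point of $\Lambda_G$ and its right twist are the row spans of
\[
N=\begin{bmatrix}1&0&-1&-\beta\\0&1&\beta&\alpha^2\end{bmatrix},\qquad
\rt(N)=\begin{bmatrix}1&\beta&\alpha^2&0\\0&1&\beta&\alpha^{-2}\end{bmatrix}.
\]
Here $\mu=(1,1,\alpha^{-1},\alpha)$, and the Ising twist $V$ has Pl\"ucker coordinates
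\[
(\Delta_{12}:\Delta_{13}:\Delta_{14}:\Delta_{23}:\Delta_{24}:\Delta_{34})=(\alpha:\beta:1:1:\beta:\alpha)=(c:1:s:s:1:c).
\]
This point is $\Meas(\wt_J)$, as Lemma~\ref{lem:gauge} predicts. In agreement with Lemma~\ref{lem:fibers}, we have $\rho_1(V)=\alpha^{-1}=\mu_1\mu_3$ and $\rho_2(V)=\alpha=\mu_2\mu_4$.
\end{example}

\end{document}
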